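\documentclass[11pt,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Exact reduced phase space and gauge-fixing conditions\\ for inhomogeneous cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry out the Dirac reduction of general relativity on the three-torus, with any number of irrotational perfect fluids, without expanding in perturbations. We prove that on a flat slice the constraints have a unique smooth expanding solution for arbitrarily large densities, velocities and gravitational wave momenta, provided that the total momentum vanishes. In a neighbourhood of this whole family the spatially flat gauge is an exact gauge, the variables of linear theory are exactly canonical, and the physical Hamiltonian is real-analytic. We construct the exact canonical isomorphism between gauge-fixing surfaces and apply it to four standard gauges. An example shows that a gauge which is valid at every perturbative order may have no smooth exact counterpart. Finally, we prove that the perturbative expansion of the physical Hamiltonian converges in an explicit domain, with an explicit error bound.
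\end{abstract}

\maketitle

\section{Introduction}

We study the reduced phase space of a fluid-filled universe beyond perturbation theory. Our point of departure is the work of Ma\l kiewicz \cite{M}, who applied the Dirac procedure to the Arnowitt-Deser-Misner (ADM) formalism linearized about the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe. He derived canonical variables and a quadratic Hamiltonian in the spatially flat gauge, for one or many fluids, and carried them to other gauges by a canonical isomorphism. We ask whether these objects exist in the full theory, and how large the inhomogeneities may be.

Our method rests on one observation. On an expanding flat slice with positive energy density, the Hamiltonian constraint makes the gravitational momentum a definite matrix. This turns the constraints and the gauge conditions into scalar elliptic equations that obey a maximum principle. Definiteness of the momentum is also the ellipticity condition in the thin sandwich problem \cite{BF}.

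The linear Hamiltonian theory goes back to Langlois \cite{L} and has been extended to anisotropic backgrounds \cite{AOS,BM}. Second-order gauge-invariant variables were obtained by Dom\`enech and Sasaki \cite{DS} and, together with the cubic Hamiltonian for many scalar fields, by Grain, Holland and Pinol \cite{GHP}. Dittrich and Tambornino \cite{DT} expanded relational observables to arbitrary order, and Wang \cite{W} constructed a variant of the flat gauge order by order. The most general scheme known to us is that of Thiemann \cite{T}, developed further in \cite{NT}. It defines the reduced Hamiltonian implicitly, backreaction included, and computes it recursively to any order. These constructions are of finite order or are formal series. To our knowledge, it has not been shown that the flat gauge and its Hamiltonian exist exactly, or that the series converges. Exact reductions are known in other variables, based on constant mean curvature slices \cite{Y,FM} or on added reference dust \cite{GHTW}.

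To state our results we write the flat gauge as $q_{ab}=\tau\delta_{ab}+h_{ab}$, where $h$ is transverse and traceless and $\tau$ serves as time. The reduced variables are $z=(h,\varpi,\phi_i,p_i)$. Here $\varpi$ is the transverse traceless part of the gravitational momentum and $(\phi_i,p_i)$ describe the fluids. We prove the following.
\begin{enumerate}
\item[(A)] Let $h=0$ and $\tau>0$, and let $\varpi$, $\phi_i$ and $p_i>0$ be \emph{arbitrary} smooth fields. Set aside the three conditions that the total momentum vanish. The remaining constraints then have exactly one smooth expanding solution for the rest of the gravitational momentum. It extends real-analytically to an open neighbourhood $\mathcal U$ of the whole set of such $(\tau,z)$.
\item[(B)] On $\mathcal U$ the variables $z$ are exactly canonical, the physical Hamiltonian is real-analytic and the lapse is positive. Hamilton's equations at zero total momentum are equivalent to the Einstein-fluid equations in this gauge.
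\item[(C)] Every solution close to one with an expanding flat slice can be put in this gauge near that slice, uniquely up to translations. Any two gauges that are regular in the sense of Sec.~\ref{iso} are related by an exact canonical isomorphism. Near FLRW, all four gauges of \cite{M} have regular completions. Invertibility of the Dirac matrix in linear theory is not sufficient for this.
\item[(D)] The expansion of the physical Hamiltonian about FLRW converges in an explicit domain. There are configurations covered by (A) for which it diverges.
\end{enumerate}
The admissible backgrounds thus include all expanding Bianchi I fluid universes and flat slices with any density contrast. The one quantity that must be small is $h$.

Statement (A) reduces to a quadratic Hessian equation in which a variable tensor is added to the Hessian. Periodic solutions are known when that tensor is constant (see \cite{Li,LL}), and the interior estimates of \cite{WY,LW} concern the case where it is absent. For a variable tensor, the general theory on closed manifolds assumes a subsolution \cite{G,S}. We have no subsolution at our disposal, and we prove the estimates without one.

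Sec.~\ref{can} fixes the formalism. In Sec.~\ref{dyn} we prove (A), (B) and the general part of (C). Sec.~\ref{ex} treats particular gauges and Sec.~\ref{pert} proves (D). Sec.~\ref{concl} discusses the scope of the results. Appendix~\ref{app} solves the Hessian equation.

\section{Canonical formalism}\label{can}

\subsection{Gravitational field and fluids}

Space is a torus $\mathbb T^3$, the quotient of Euclidean space $(\mathbb R^3,\delta)$ by any lattice of unit covolume. Every flat metric on a three-torus is a constant multiple of one of this form. Integrals are over $\mathbb T^3$ with measure $\ud^3x$. Repeated indices at the same level are summed with $\delta$, and for matrices $X\!:\!Y=X_{ab}Y_{ab}$ and $|X|$ is the Frobenius norm. We set $16\pi G=1$.

A point of the phase space is $Z=(q_{ab},\pi^{ab},\phi_i,p_i)$, with $\pi^{ab}=\sqrt q\,(K^{ab}-Kq^{ab})$ and $p_i>0$. It is \emph{expanding} if $K>0$. The constraints are
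\begin{align}
\mathcal H_0&=q^{-1/2}\left(\pi^{ab}\pi_{ab}-\tfrac12\pi^2\right)+\sqrt q\,(\varepsilon-R)=\sqrt q\left(K^{ab}K_{ab}-K^2+\varepsilon-R\right),\label{H0}\\
\mathcal H_a&=-2\partial_b(q_{ac}\pi^{cb})+\pi^{bc}\partial_aq_{bc}+j_a,\qquad j_a=\sum_ip_i\partial_a\phi_i .\label{Ha}
\end{align}
The fluids are those of \cite{M}, with constant equations of state $0<w_i<1$. With $\alpha_i=1+1/w_i$, their energy density in the frame normal to the slice is
\begin{equation}
\varepsilon=\sum_i\left(\frac{\mu_i^{\alpha_i}}{1+w_i}+\mu_i^{\alpha_i-2}|D\phi_i|^2\right),\qquad \mu_i^{2\alpha_i-4}\left(\mu_i^2+|D\phi_i|^2\right)=\frac{p_i^2}{q},
\end{equation}
where $|D\phi|^2=q^{ab}\partial_a\phi\,\partial_b\phi$. The second equation has a unique and simple root $\mu_i>0$. Hence $\varepsilon$ is a positive analytic function of $q_{ab}$, $p_i$ and $\partial_a\phi_i$. The rest-frame densities are $\rho_i=\mu_i^{\alpha_i}/(1+w_i)$.

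We write $H^m$ for the Sobolev spaces and $H^m_0$ for their zero-mean subspaces. We shall use that $H^2$ is an algebra of continuous functions.

\subsection{Decomposition of tensors}

Let $\TT$ be the space of symmetric tensors with $\partial_bh_{ab}=0=h_{aa}$. It includes the constant traceless matrices. Let $\TT^\perp$ be its $L^2$ complement. An element $y\in\TT^\perp$ is determined by its trace $f$ and its divergence $v$, which can be any function and any zero-mean vector field. Indeed, $y=\mathcal Af+\mathcal Dv$, where for a wave vector $k\neq0$, with $n=k/|k|$ and $b=\hat v/(i|k|)$,
\begin{equation}\label{AD}
\widehat{\mathcal Af}=\tfrac12\hat f\,(I-nn^T),\qquad \widehat{\mathcal Dv}=nb^T+bn^T-\tfrac12(n\cdot b)(I+nn^T).
\end{equation}
For $k=0$ we put $\widehat{\mathcal Af}=\hat fI/3$ and $\widehat{\mathcal Dv}=0$, so $\mathcal D$ discards the mean of its argument. In particular, the divergence-free elements of $\TT^\perp$ are
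\begin{equation}\label{divfree}
\nabla^2u-I\Delta u-2cI,\qquad c\in\mathbb R,\quad \int u=0,
\end{equation}
where $\nabla^2u$ is the Hessian matrix.

\section{Dynamics and gauge-fixing conditions}\label{dyn}

\subsection{Gauge-fixing conditions and Dirac brackets}

We impose, exactly,
\begin{equation}\label{gauge}
\chi_0:=\partial_a\partial_bq_{ab}-\Delta q_{aa}=0,\qquad \chi_a:=\partial_bq_{ab}=0,\qquad \int q_{aa}=3\tau .
\end{equation}
These conditions say that $q=\tau I+h$ with $h\in\TT$. On the nonzero modes they are the flat gauge of \cite{M}, and $\tau$ is the squared scale factor. Split $\pi=\varpi+y$ with $\varpi\in\TT$ and $y\in\TT^\perp$. By orthogonality, the symplectic potential becomes
\begin{equation}\label{pot}
\int\Big(\pi^{ab}\ud q_{ab}+\sum_ip_i\ud\phi_i\Big)=\int\Big(\varpi\!:\!\ud h+\sum_ip_i\ud\phi_i\Big)-{\bf H}\,\ud\tau,\qquad {\bf H}:=-\int\tr y .
\end{equation}
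For the same reason the total momentum does not involve $y$:
\begin{equation}\label{P}
P_a:=\int\mathcal H_a=\int(\varpi\!:\!\partial_ah+j_a).
\end{equation}
The three constraints $P_a=0$ generate translations, which (\ref{gauge}) does not fix. They are the conditions behind the linearization instability of closed universes \cite{BD}. We keep them and solve all the others,
\begin{equation}\label{F}
F(\tau,z,y):=(\mathcal H_0,\ \mathcal H_a-P_a)=0,
\end{equation}
for $y$. Whatever the solution is, (\ref{pot}) shows that the Dirac brackets of $z$ at fixed $\tau$ are canonical.

The brackets of the conditions (\ref{gauge}) with the constraints are encoded in the operator
\begin{equation}\label{Lam}
\Lambda(N,N^a)=\Big(\chi_\mu(\dot q),\ \int\dot q_{aa},\ \int N^a\Big),\qquad \dot q_{ab}=2NK_{ab}+\mathcal L_{\vec N}q_{ab}.
\end{equation}
Call $Z$ \emph{flat} if it is smooth and expanding, $h=0$ and $F=0$. We now show that \emph{at every flat $Z$, both $\Lambda$ and $\partial_yF$ are invertible}.

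Let $W=(K^a{}_b)$, $\theta=\tr W$ and $S=\theta I-W$, so that $\pi=-\sqrt\tau\,S$. The Hamiltonian constraint reads $\theta^2-|W|^2=\varepsilon$. Hence
\begin{equation}\label{Spos}
S\geq(\theta-|W|)I\geq\frac{\varepsilon}{2\theta}\,I>0 .
\end{equation}
The operator $Lu=S\!:\!\nabla^2u$ is therefore elliptic, of index zero from $H^{m+2}$ to $H^m$ for every $m\geq0$. By the strong maximum principle its kernel consists of the constants. So the kernel of $L^*T=\partial_a\partial_b(S_{ab}T)$ is spanned by a single smooth function $N_*$.

This function has a sign. Otherwise some smooth $f>0$ would be orthogonal to it, and $Lu=f$ would be solvable, which is impossible at a maximum of $u$. We may thus take $N_*\geq0$. At a zero minimum the strong maximum principle needs no sign condition on the zeroth-order coefficient, so $N_*>0$. In particular $\int\theta N_*>0$. By the Fredholm alternative, the maps
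\begin{equation}\label{fred}
(c,u)\mapsto Lu+2c\theta,\qquad T\mapsto\Big(L^*T,\int\theta T\Big)
\end{equation}
are isomorphisms $\mathbb R\times H^{m+2}_0\to H^m$ and $H^{m+2}\to H^m_0\times\mathbb R$.

Now $\partial_yF(\delta y)=2\tau\,(W\!:\!\delta y,\,-\partial_b\delta y_{ab})$. The second component is inverted by $\mathcal D$. On the remaining tensors (\ref{divfree}) we have $W\!:\!\delta y=-(Lu+2c\theta)$. Hence $\partial_yF$ is an isomorphism from $\TT^\perp\cap H^2$ onto $H^2\times H^1_0$. Similarly,
\begin{equation}
\chi_0(\dot q)=-2\tau L^*N,\qquad \int\dot q_{aa}=2\tau\int\theta N,\qquad \chi_a(\dot q)=\tau\left[\Delta N^a+\partial_a\partial_bN^b+2\partial_b(NW_{ab})\right].
\end{equation}
This system is triangular, and $\Delta+\nabla\,\mathrm{div}$ is invertible on zero-mean vector fields. So $\Lambda$ is an isomorphism from $H^{m+2}$ onto $H^m_0\times\mathbb R\times\mathbb R^3$. The conditions (\ref{gauge}) are preserved in time, with zero mean shift, exactly when
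\begin{equation}\label{lapse}
\Lambda(N,N^a)=(0,3,0).
\end{equation}
Its solution has $N=3N_*/(2\tau\int\theta N_*)>0$.

\subsection{Solution of the constraints}\label{solve}

Let $h=0$, so that $\varepsilon>0$ and $j_a$ are given smooth fields. By (\ref{divfree}), the general solution of $\mathcal H_a=P_a$ is
\begin{equation}
y=\frac{\mathcal Dj}{2\tau}+\sqrt\tau\,(\nabla^2u-I\Delta u-2cI).
\end{equation}
Since $W=(\pi-\frac12I\,\tr\pi)/\sqrt\tau$, we find ${\bf H}=6\sqrt\tau\,c$ and
\begin{equation}\label{W}
W=B+cI+\nabla^2u,\qquad B=\frac1{\sqrt\tau}\Big(\varpi+\frac{\mathcal Dj}{2\tau}\Big).
\end{equation}
The Hamiltonian constraint, together with $K>0$, becomes
\begin{equation}\label{hess}
\tr W=\sqrt{|W|^2+\varepsilon}\, .
\end{equation}
In Appendix~\ref{app} we prove that \emph{for every smooth symmetric $B$ and every smooth $\varepsilon>0$ on $\mathbb T^3$ there is exactly one pair $(c,u)$, with $u$ smooth and $\int u=0$, which solves (\ref{hess})}. This is the first part of (A).

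To pass to $h\neq0$, take $h\in H^4$, $\phi_i\in H^3$ and $\varpi,p_i,y\in H^2$. Then $F$ is real-analytic with values in $H^2\times H^1_0$. Around every smooth $(\tau,z)$ with $h=0$, the implicit function theorem gives a ball in this Hilbert space and an analytic solution $y=Y(\tau,z)$ on it.

The operator $\Lambda:H^2\to H^0_0\times\mathbb R^4$ also depends analytically on $(\tau,z)$. To see this, write $\dot q_{ab}=2\partial_{(a}N_{b)}+2NK_{ab}-2\Gamma^c_{ab}N_c$. The first term is annihilated by $\chi_0$, and the others lie in $H^2$. We can therefore shrink each ball so that, throughout it, $K>0$, the operators $\partial_yF$ and $\Lambda$ are invertible, and (\ref{lapse}) gives $N>0$.

If $z$ is smooth, so is $Y$. We use the translation argument of Ebin and Marsden \cite{EM}. Local uniqueness gives $Y(\tau,z)(\cdot+b)=Y(\tau,z(\cdot+b))$ for small $b\in\mathbb R^3$. The right side is a smooth function of $b$ with values in $H^2$, so all derivatives of $Y(\tau,z)$ lie in $H^2$. The same argument applies to $N$ and $N^a$, and it gives joint smoothness along smooth families.

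Finally, the local solutions agree on overlaps. Both centres of two overlapping balls have $h=0$. The overlap is thus preserved by setting $h$ to zero, and by density it contains a smooth point with $h=0$. There the two solutions coincide, by uniqueness for (\ref{hess}). The set where they coincide is closed, and it is open because $\partial_yF$ is invertible. The overlap is convex, so they coincide on all of it. We let $\mathcal U$ be the union of all such balls. It is translation invariant, and (A) is proved.

\subsection{Physical Hamiltonian and dynamics}

The physical Hamiltonian is the analytic function
\begin{equation}\label{Hphys}
{\bf H}(\tau,z)=-\int\tr Y(\tau,z)
\end{equation}
on $\mathcal U$. It is translation invariant, so it conserves $P_a$. It contains the homogeneous modes and the full backreaction.

Fix a smooth point of $\mathcal U$ and let $(N,N^a)$ solve (\ref{lapse}). Let $V$ be the ADM evolution vector, that is, the Hamiltonian vector field of $\mathcal C=\int(N\mathcal H_0+N^a\mathcal H_a)$ with $N$ and $N^a$ held fixed. By (\ref{lapse}), its $q$ component is $I+V_h$ with $V_h\in\TT$.

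Vary $z$ at fixed $\tau$, keeping $y=Y(\tau,z)$. Along this variation $\mathcal H_0=0$ and $\mathcal H_a$ is constant in space. As $\int N^a=0$, the functional $\mathcal C$ stays zero. Therefore
\begin{equation}
0=\delta\mathcal C=-\delta{\bf H}+\int\Big(V_h\!:\!\delta\varpi-V_\varpi\!:\!\delta h+\sum_i(V_{\phi_i}\delta p_i-V_{p_i}\delta\phi_i)\Big).
\end{equation}
So the $z$ components of $V$ form the Hamiltonian vector field of ${\bf H}$.

Let $z(\tau)$ be a smooth solution of Hamilton's equations in $\mathcal U$ with $P_a=0$, and let $Z(\tau)$ be the corresponding ADM data. All constraints hold and are first class, so both $\ud Z/\ud\tau$ and $V$ are tangent to the constraint surface. Their difference has only a $y$ component. It thus lies in the kernel of $\partial_yF$ and vanishes. Hence $Z(\tau)$ solves the Einstein-fluid equations with the positive lapse $N$.

Conversely, consider a solution of these equations in the gauge (\ref{gauge}) whose data lie on the graph of $Y$. A time-dependent translation makes $\int N^a=0$. Its lapse and shift then solve (\ref{lapse}), so $\ud Z/\ud\tau=V$, and Hamilton's equations follow. This proves (B).

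\subsection{Canonical isomorphism}\label{iso}

In harmonic coordinates, with unit lapse and zero shift at $t=0$, the field equations are wave equations for $g_{\mu\nu}$ and $\phi_i$. They can be written as a first-order symmetric hyperbolic system for $(g,\partial g,\partial\phi_i)$. We use the standard theory of such systems \cite{FM72,Kato}. Smooth data obeying the constraints have a unique smooth development on a slab $|t|\leq t_0$. Close data have close developments on the same slab, and smooth families of data give smooth families of developments. Here and below, ``close'' refers to a $C^r$ norm of fixed, sufficiently high order.

Fix a flat $Z_*$ with $P_a=0$, at time $\tau_*$. In a spacetime close to its development, consider the embeddings
\begin{equation}
X(x)=(T(x),\,x+\xi(x)).
\end{equation}
Let $\chi'$ be gauge-fixing conditions that hold at $Z_*$ and commute with translations. Evaluate on the data induced by $X$ the map
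\begin{equation}
\Xi(T,\xi)=\Big(\chi',\ \int q_{aa},\ \int\xi^a\Big).
\end{equation}
We call $\chi'$ \emph{regular} at $Z_*$ if the following two conditions hold.
\begin{enumerate}
\item[(i)] $\Xi$ is a smooth map from a neighbourhood of zero in $H^4$ to a product of Sobolev spaces. It depends continuously on the spacetime fields, as does its derivative, and it is jointly smooth along smooth families of them.
\item[(ii)] In the development of $Z_*$, the derivative of $\Xi$ at zero is an isomorphism.
\end{enumerate}
Since $H^2$ is an algebra, (i) holds for any smooth expression in $X$ and its derivatives up to order $l\leq2$, regarded as an element of $H^{4-l}$.

For a regular gauge, the implicit function theorem gives a unique small solution of $\Xi=(0,3\tau,0)$ in every close spacetime and for every $\tau$ near $\tau_*$. It is smooth, by the translation argument of Sec.~\ref{solve}. The last condition, $\int\xi^a=0$, only selects one translate.

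\emph{The gauge (\ref{gauge}) is regular at every such $Z_*$.} The difficulty is that $q_{ab}=g(\partial_aX,\partial_bX)$ contains first derivatives of $X$, so $\chi_0$ appears to contain third derivatives. But these enter $\partial_a\partial_bq_{ab}$ and $\Delta q_{aa}$ through the same term, $2g(\partial_a\Delta X,\partial_aX)$. They cancel, as in the Gauss equation. All four $\chi_\mu$ are thus of second order in $X$ and take values in $H^2_0$. The derivative of $\Xi$ is $\Lambda(T,\xi)$, which we have shown to be invertible.

In the development of $Z_*$ we have $\partial_\tau T=N>0$ at $\tau_*$, and this inequality persists nearby. So the slices foliate a neighbourhood of $t=0$ in every close solution. The values of $z$ on them, taken up to translation, are exact Dirac observables.

Let $\Sigma(\chi,\tau)$ be the set of smooth data near $Z_*$ that obey all constraints and a regular gauge $\chi$ at time $\tau$, modulo translations. Define
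\begin{equation}
\mathcal I:\Sigma(\chi,\tau)\to\Sigma(\chi',\tau')
\end{equation}
by developing the data and taking the data induced on the $(\chi',\tau')$ slice. We claim that \emph{$\mathcal I$ is locally a bijection, that these maps compose consistently, and that they preserve the symplectic form}.

Let $g$ be the development of $Z$ and let $Z'=\mathcal I(Z)$. Construct harmonic coordinates in $g$ starting from the slice that carries $Z'$. They solve linear wave equations whose data are close to those of the original coordinates, so they are close to the latter on a smaller slab. In the new coordinates, $g$ is the harmonic development of $Z'$. By uniqueness, the slice of any regular gauge found in the new coordinates is the one found in the old coordinates, up to a translation. This gives the composition law, and in particular the inverse of $\mathcal I$.

Next, take a smooth two-parameter family of data $Z(s_1,s_2)$, with $(T,\xi)$ the corresponding $\chi'$ slices. Let $Z(\sigma,s_1,s_2)$ be the data induced by $(\sigma T,x+\sigma\xi)$ for $0\leq\sigma\leq1$. They all obey the constraints, and $\partial_\sigma Z$ is the Hamiltonian vector field of a smeared constraint. The pull-back of the symplectic form $\Omega$ to $(\sigma,s_1,s_2)$ is therefore closed and annihilated by $\partial_\sigma$. So it does not depend on $\sigma$, and
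\begin{equation}
\Omega\big(\partial_{s_1}\mathcal I(Z),\partial_{s_2}\mathcal I(Z)\big)=\Omega(\partial_{s_1}Z,\partial_{s_2}Z).
\end{equation}
This is the familiar slice independence of $\Omega$ \cite{LeeWald}. We state it for families because the constraint surface is singular at symmetric data.

Time evolution in a given gauge is the case $\chi=\chi'$. By the composition law, the evolution in every regular gauge is conjugate to the one generated by (\ref{Hphys}).

\section{Examples of gauges}\label{ex}

Let $Z_*$ now be an FLRW state with Hubble rate $\omega>0$, and let bars denote its values. To first order in $(T,\xi)$,
\begin{equation}\label{lin}
\begin{gathered}
\delta q_{ab}=\tau(2\omega T\delta_{ab}+\partial_a\xi^b+\partial_b\xi^a),\qquad \delta\phi_i=\bar\mu_iT,\\
\delta p_i=\bar p_i\,\mathrm{div}\,\xi,\qquad \delta\rho_i=-3\omega(1+w_i)\bar\rho_iT .
\end{gathered}
\end{equation}
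The last two components of $\Xi$ fix $\int T$ and $\int\xi^a$, so only the nonzero modes need checking. The flat gauge has been treated above. The conditions below linearize to the other three gauges of \cite{M}.

\subsection{Comoving orthogonal}

We require that $\phi_1$ and $\sum_i\bar\mu_ip_i$ be constant on the slice, and that $\mathrm{curl}\,\vec\chi=0$, where $\vec\chi=(\chi_a)$. With means subtracted, these expressions lie in $H^4_0$, in $H^3_0$ and in the divergence-free part of $H^1_0$. Their derivatives are nonzero multiples of $T$, $\mathrm{div}\,\xi$ and $\Delta\,\mathrm{curl}\,\xi$. The gauge is regular.

\subsection{Longitudinal}

We require $\partial_bq^{\rm tf}_{ab}=0$ and $\Delta^{-1}\partial_a\partial_b\pi_{\rm tf}^{ab}=0$, where tf denotes the part that is trace-free with respect to $\delta$. Both expressions lie in $H^2_0$. The derivative of the first is $\tau(\Delta\xi^a+\frac13\partial_a\mathrm{div}\,\xi)$. The variation $\delta K_{ab}$ depends on $T$ through $\partial_a\partial_bT$ and a pure trace. So the derivative of the second is $\frac23\tau^{-1/2}\Delta T$ plus a multiple of $\mathrm{div}\,\xi$. The system is triangular and invertible, and the gauge is regular.

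\subsection{Uniform density}

In the comoving conditions we replace $\phi_1$ by the rest-frame density $\sum_i\rho_i$. This is again a spacetime scalar, with derivative a nonzero multiple of $T$. The gauge is regular.

Thus all four gauges are related by exact canonical isomorphisms. Along a smooth family through FLRW, the first-order part of $\mathcal I$ is the linear gauge transformation that enforces the new conditions. This is the isomorphism of \cite{M}.

\subsection{A gauge with no smooth completion}

The uniform density slicing is introduced in \cite{M} by linearizing $\varepsilon$, which equals $\sum_i\rho_i$ at first order. The condition $\varepsilon=\mathrm{const}$ has an invertible Dirac matrix. It can also be solved at every perturbative order, by dividing by $\dot{\bar\rho}\neq0$. Nevertheless, \emph{there are single-fluid solutions, arbitrarily close to FLRW in $C^\infty$, in which no smooth slice $C^2$-close to $t=0$ has $\varepsilon=\bar\rho$}. Such solutions have no smooth foliation of uniform $\varepsilon$ near the homogeneous one.

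Take a cubic torus, $x=x^1$, a nonzero wave number $k$ and an even integer $n\geq4$. At $t=0$ let $q=I$, $\phi=0$ and
\begin{equation}
\rho=\rho_0(x)=\bar\rho+\sigma\sin^2kx+\sigma'\sin^nkx,\qquad W=\mathrm{diag}\Big(\frac{\rho_0-2\omega^2}{4\omega},\,\omega,\,\omega\Big),
\end{equation}
where $\bar\rho=6\omega^2$. The constraints hold. On a graph $t=T$ in the harmonic development, $\varepsilon$ is a smooth function $E(T,x,\nabla T)$. For small $\sigma$ and $\sigma'$ we have $\partial_tE<0$ on a fixed neighbourhood of $t=0$, $\nabla T=0$.

The equation $E=\bar\rho$ has at most one solution in this neighbourhood. Indeed, at an extremum of the difference of two solutions their gradients agree, and so their values agree. A solution therefore inherits the symmetries of the data: it depends only on $x$ and is even. Then $T'(0)=0$, and $E(T(0),0,0)=\bar\rho=E(0,0,0)$ gives $T(0)=0$.

For a slope $v$ along $x$, a Lorentz boost gives $E(0,x,v)=\rho_0(x)[1+(1+w)v^2/(1-v^2)]$. Energy conservation gives $\partial_tE(0,0,0)=-3\omega(1+w)\bar\rho$. Assign weight one to $x$ and $v$, and weight two to $t$. Then
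\begin{equation}
E=\bar\rho+\sigma k^2x^2+(1+w)\bar\rho\,(v^2-3\omega t)+(\text{terms of weight}\geq3).
\end{equation}
Let $T_l$ and $\rho_{0,l}$ be the Taylor coefficients of $T$ and $\rho_0$ at zero. Orders two and $l\geq3$ of $E=\bar\rho$ read
\begin{align}
(1+w)\bar\rho\,T_2(3\omega-4T_2)&=\sigma k^2,\label{o2}\\
(1+w)\bar\rho\,(3\omega-4lT_2)\,T_l&=\rho_{0,l}+G_l .\label{ol}
\end{align}
Here $G_l$ depends only on $T_m$ and $\rho_{0,m}$ with $m<l$. To see this, note that the initial values of $(g,\partial g,\partial\phi)$ are pointwise functions of $\rho_0$, and that these fields obey a first-order system. Their derivatives $\partial_t^j\partial_x^m$ at the origin thus involve at most $j+m$ derivatives of $\rho_0$. A monomial $t^jx^mv^r$ contributes at order $l$ only if $2j+m+r\leq l$. Hence $j+m<l$, except for the monomial $x^l$.

Choose $\sigma$ so that the smaller root of (\ref{o2}) is $T_2=3\omega/(4n)$. The other root is excluded once $|T''|<3\omega/4$. Eq.~(\ref{ol}) then determines $T_3,\dots,T_{n-1}$ independently of $\sigma'$. For $l=n$ its left side vanishes, while its right side is $k^n\sigma'$ plus a term independent of $\sigma'$. So a smooth slice exists for at most one value of $\sigma'$. As $n\to\infty$ we have $\sigma\to0$, and we may choose any other value of $\sigma'$, as small as we like. This completes the proof of (C).

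The gauge fails to be regular because $\varepsilon$ contains $\nabla T$, whereas its linearization about FLRW does not.

\section{Perturbative expansion of the physical Hamiltonian}\label{pert}

\subsection{Recursion and convergence}

Let $\bar\rho$ be the density at time $\tau$ of the FLRW state with $\bar p_i=\int p_i$. Put $\lambda=\sqrt{2\tau\bar\rho/3}$ and
\begin{equation}
q=\tau(I+\gamma),\qquad \pi=-\lambda(I+s),\qquad M=\gamma+s+\gamma s,\qquad e=\det(I+\gamma)\,\frac{\varepsilon-R}{\bar\rho}-1 .
\end{equation}
The function $e$ depends only on $(\tau,z)$. With $Q(M,M')=\frac12\tr M\,\tr M'-\tr(MM')$, the constraints (\ref{F}) are exactly
\begin{equation}\label{sys}
\tr s=\tfrac32e-\gamma\!:\!s-Q(M,M),\qquad \partial_bs_{ab}=\tfrac12s\!:\!\partial_a\gamma-\partial_b(\gamma s)_{ab}-\frac{j_a}{2\tau\lambda},
\end{equation}
where the mean of the last right side is dropped. The $\TT$ part of $s$ is $-\varpi/\lambda$. Inverting with (\ref{AD}) and iterating gives $s=\sum_{n\geq1}s_n$, where
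\begin{align}
s_1&=-\frac\varpi\lambda+\frac32\mathcal Ae-\frac{\mathcal Dj}{2\tau\lambda},\qquad M_1=\gamma+s_1,\qquad M_n=s_n+\gamma s_{n-1},\nonumber\\
s_n&=-\mathcal A\Big[\gamma\!:\!s_{n-1}+\sum_{l=1}^{n-1}Q(M_l,M_{n-l})\Big]+\mathcal D\Big[\tfrac12s_{n-1}\!:\!\nabla\gamma-\mathrm{div}(\gamma s_{n-1})\Big].\label{rec}
\end{align}
The term $s_n$ starts at order $n$ in the perturbations.

We use the submultiplicative norm $\|f\|=\sum_k|\hat f(k)|$. Let $k_0$ be the smallest nonzero wave number, and define
\begin{equation}
d=\max\Big\{\|s_1\|,\ \sum_k\max(1,|k|/k_0)\,|\hat\gamma(k)|\Big\}.
\end{equation}
We show that \emph{for $d\leq1/11$ the series converges to a solution of (\ref{sys}), and}
\begin{equation}\label{err}
\Big|\frac{{\bf H}}{3\lambda}-1-\frac13\sum_{l=1}^n\int\tr s_l\Big|\leq\frac{(11d)^{n+1}}{3\sqrt3}\, .
\end{equation}

From (\ref{AD}), $|\widehat{\mathcal Af}|\leq|\hat f|/\sqrt2$ and $|\widehat{\mathcal Dv}|\leq\sqrt2\,|\hat v|/|k|$. Splitting off the traces gives $|Q(M,M')|\leq|M||M'|$. The three terms of (\ref{rec}) outside $Q$ are then bounded by $1$, $1$ and $2$ times $d\,\|s_{n-1}\|/\sqrt2$. By induction $\|s_n\|\leq m_nd^n$, where $m=\sum_nm_nd^n$ is the formal solution of
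\begin{equation}\label{maj}
m=d+\frac{4dm+(d+m+dm)^2}{\sqrt2}\, .
\end{equation}
At $d=1/11$ and $m=1/3$, the right side equals $\frac1{11}+\frac{119}{363\sqrt2}<\frac13$. The iterates of (\ref{maj}), started from zero, are polynomials in $d$ whose nonnegative coefficients increase to $m_n$. At $d=1/11$ they stay below $1/3$. Hence $\sum_nm_n11^{-n}\leq1/3$, and the tail after $n$ terms is at most $(11d)^{n+1}/3$. Since ${\bf H}=\lambda(3+\int\tr s)$ and $|\int\tr s_l|\leq\sqrt3\,\|s_l\|$, we obtain (\ref{err}).

The derivative of the right side of (\ref{maj}) with respect to $m$, at the same point, is $\frac{164}{121\sqrt2}<1$. The same bounds thus make (\ref{sys}) a contraction on the ball $\|s\|\leq1/3$, and the solution there is unique. The $H^2$ norm controls $\|\cdot\|$, so near FLRW the sum is the solution of Sec.~\ref{solve}. In the rest of the domain $d\leq 1/11$, we take ${\bf H}$ to mean this continuation.

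The estimates also hold for complex fields. Suppose that along a ray $\bar z+\zeta\,\delta z$ the function $e$ is holomorphic and $d\leq1/11$ for $|\zeta|\leq1$. Then the ordinary Taylor series of ${\bf H}$ in $\zeta$ converges for $|\zeta|<1$.

\subsection{Second order}

As a check, take scalar perturbations of zero mean. Put $\Phi_i=\bar p_i\delta\phi_i$, $\Pi_i=\delta p_i/\bar p_i$, $\Phi=\sum_i\Phi_i$, $r_i=(1+w_i)\bar\rho_i$ and $\psi=\Phi/(2\tau\lambda)$. At first order $e$ equals $e_1=\sum_ir_i\Pi_i/\bar\rho$, and
\begin{equation}
\hat s_1=-\hat\psi\,nn^T+\tfrac12\big(\tfrac32\hat e_1+\hat\psi\big)(I-nn^T),\qquad \int Q(s_1,s_1)=-\tfrac32\int(\psi^2+e_1\psi).
\end{equation}
For $\gamma=0$, Eq.~(\ref{sys}) gives ${\bf H}=3\lambda+\lambda\int(\frac32e-Q(s,s))$. With $a=\sqrt\tau$, its quadratic part is
\begin{equation}
{\bf H}^{(2)}=\frac1{a\lambda}\int\Big[\sum_i\Big(\frac{a^3w_ir_i}2\Pi_i^2+\frac{|\nabla\Phi_i|^2}{2a^5r_i}\Big)+\frac a{2\lambda}\Phi\sum_ir_i\Pi_i+\frac{3\Phi^2}{8a^3}\Big].
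\end{equation}
This is the multi-fluid Hamiltonian of \cite{M}, with background momentum $p=-3\lambda$ and the lapse $N=1/(a\lambda)$ that corresponds to the time $\tau$.

\subsection{Beyond the radius of convergence}

Let $h=\varpi=0$ and let the $\phi_i$ be constant, so that $B=0$ in (\ref{W}). Since $\int[(\Delta u)^2-|\nabla^2u|^2]=0$, integrating $\theta^2-|W|^2=\varepsilon$ gives $6c^2=\int\varepsilon$. The same identity removes backreaction in Newtonian cosmology on a torus \cite{BE}. Thus, for any density profile,
\begin{equation}
{\bf H}=\Big(6\tau\int\varepsilon\Big)^{1/2}.
\end{equation}
For one fluid with $p=\bar p(1+\zeta f)$ and $\int f=0$, we get ${\bf H}^2\propto\int(1+\zeta f)^{1+w}$. The Taylor coefficients of this integral are $\binom{1+w}{n}\int f^n$, so its radius of convergence is $1/\max|f|$. That of ${\bf H}$ cannot be larger. Perturbation theory therefore diverges once $\delta p/\bar p$ exceeds one somewhere, whereas (A) holds as long as $p>0$. This completes (D).

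\section{Conclusion}\label{concl}

The canonical variables, the Hamiltonian and the gauge isomorphisms of linear cosmological perturbation theory are the leading terms of exact objects. The exact Hamiltonian is defined for arbitrarily large matter inhomogeneities, including ones that no perturbative series about FLRW can reach. Near FLRW its expansion converges, and truncations come with the error bound (\ref{err}). The proofs of (A) and (B) use only that the matter is minimally coupled and that $\varepsilon$ is positive and analytic. They also cover a positive cosmological constant and scalar fields with a positive analytic potential.

The results have limits. The metric perturbation $h$ must be small, by an amount that depends on the other variables, and our estimate of it is explicit only near FLRW. The statements about slices and isomorphisms are local in time. The comoving, longitudinal and uniform density gauges have been shown to be regular only at FLRW. We do not claim that the isomorphisms or the time evolution are analytic, and our convergence theorem concerns the classical Hamiltonian.

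\appendix

\section{Solution of the Hessian equation}\label{app}

Let $W=B+cI+\nabla^2u$ and $\theta=\tr W$, with $B$ smooth and symmetric and $\int u=0$. Eq.~(\ref{hess}) reads $G(x,W)=0$, where
\begin{equation}
G(x,W)=\tr W-\sqrt{|W|^2+\varepsilon(x)}\, .
\end{equation}
This function is concave in $W$. Its derivative $I-W/\sqrt{|W|^2+\varepsilon}$ is positive definite for every $W$, so $G$ is increasing.

\subsection*{Uniqueness}

Two solutions satisfy $A\!:\!\nabla^2(u-u')+(c-c')\tr A=0$, where $A>0$ is the average of the derivative of $G$ along the segment that joins them. Evaluating at a maximum and at a minimum of $u-u'$ gives $c=c'$. The strong maximum principle then gives $u=u'$.

\subsection*{A priori estimates}

Let $(c,u)$ be a smooth solution. Below, $C$ denotes constants that depend only on the torus, on $\min\varepsilon$ and on the $C^2$ norms of $B$ and $\varepsilon$. Note that $|W|\leq\theta$ and $\sqrt\varepsilon\leq\theta$.

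\emph{1. The constant.} We have $3c=\int\theta-\int\tr B\geq-C$. At a minimum of $u$ we have $W\geq(c-C)I$, so $G(x,(c-C)I)\leq0$. This gives $c\leq C+\sqrt{\varepsilon/6}$. Hence
\begin{equation}\label{a1}
|c|\leq C,\qquad |\nabla^2u|\leq\theta+C .
\end{equation}

\emph{2. A H\"older bound.} We adapt the comparison argument of Trudinger and Wang \cite{TW}. Fix $x'$, and suppose that $u(x)-u(x')-m|x-x'|^{1/3}$ has a positive maximum over $x\in\mathbb R^3$. By periodicity, it is attained at a distance $\ell>0$ from $x'$ which is at most the diameter of the torus. There $W\leq W':=CI+m\nabla^2|x-x'|^{1/3}$. The eigenvalues of $W'$ are
\begin{equation}
\tfrac13m\ell^{-5/3}\,\big(t-\tfrac23,\ t+1,\ t+1\big),\qquad t=3C\ell^{5/3}/m .
\end{equation}
Monotonicity gives $G(x,W')\geq0$, so $(\tr W')^2>|W'|^2$. But $(\tr W')^2-|W'|^2$ is a positive multiple of $(t+1)(3t-\frac13)$, which is negative for $m$ large. Therefore
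\begin{equation}\label{a2}
|u(x)-u(x')|\leq C|x-x'|^{1/3}.
\end{equation}

\emph{3. An integral inequality.} Integral methods for Hessian equations appear in \cite{U,WY}. Here $\theta$ is the Euclidean length of the vector $(W,\sqrt\varepsilon)$, so
\begin{equation}
\theta\Delta\theta\geq W\!:\!\Delta W+\sqrt\varepsilon\,\Delta\sqrt\varepsilon .
\end{equation}
Derivatives commute on the flat torus, and so $\Delta W=\nabla^2\theta+\Delta B-\nabla^2\tr B$. With $S=\theta I-W$ we obtain
\begin{equation}\label{a3}
S\!:\!\nabla^2\theta\geq-C\theta .
\end{equation}
Moreover, $\partial_bS_{ab}=\partial_a\tr B-\partial_bB_{ab}=:\beta_a$ does not depend on $u$. Multiply (\ref{a3}) by $\theta^{r-1}$, with $r\geq2$, and integrate by parts:
\begin{equation}
(r-1)\int\theta^{r-2}S_{ab}\,\partial_a\theta\,\partial_b\theta\leq C\int\theta^r+\frac1r\int\theta^r\,\mathrm{div}\,\beta\leq C\int\theta^r .
\end{equation}
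The lower bound (\ref{Spos}) on $S$ now yields, with $C$ independent of $r$,
\begin{equation}\label{a4}
\int\theta^{r-3}|\nabla\theta|^2\leq\frac Cr\int\theta^r .
\end{equation}

\emph{4. An $L^{12}$ bound.} Write $\theta^{12}=\theta^{11}(\Delta u+\tr B+3c)$ and integrate by parts. The Cauchy-Schwarz inequality and (\ref{a4}) with $r=11$ give
\begin{equation}
\int\theta^{12}\leq11\|\nabla u\|_\infty\int\theta^{10}|\nabla\theta|+C\int\theta^{11}\leq C\|\nabla u\|_\infty\Big(\int\theta^{11}\Big)^{1/2}\Big(\int\theta^{12}\Big)^{1/2}+C\int\theta^{11}.
\end{equation}
Thus $\int\theta^{12}\leq C(1+\|\nabla u\|_\infty^2)\int\theta^{11}$. By H\"older's inequality,
\begin{equation}\label{a5}
\Theta:=1+\|\theta\|_{L^{12}}\leq C\,(1+\|\nabla u\|_\infty^2).
\end{equation}
On the other hand, (\ref{a1}) and Morrey's inequality bound the $C^{3/4}$ seminorm of $\nabla u$ by $C\Theta$. Compare $\nabla u$ with difference quotients of step $\ell$ and use (\ref{a2}). This gives
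\begin{equation}
\|\nabla u\|_\infty\leq C\,(\ell^{-2/3}+\Theta\,\ell^{3/4})\qquad\text{for all }\ell>0 .
\end{equation}
Taking $\ell=\Theta^{-12/17}$, we get $\|\nabla u\|_\infty\leq C\Theta^{8/17}$. Then (\ref{a5}) reads $\Theta\leq C(1+\Theta^{16/17})$, and so $\Theta\leq C$.

\emph{5. A uniform bound.} Apply the Sobolev embedding $H^1\subset L^6$ to $\theta^{(r-1)/2}$. By (\ref{a4}) and the positive lower bound on $\theta$,
\begin{equation}
\|\theta\|_{L^{3(r-1)}}\leq(Cr)^{1/(r-1)}\,\|\theta\|_{L^r}^{r/(r-1)} .
\end{equation}
We iterate in the manner of Moser, with $r_0=12$ and $r_{j+1}=3(r_j-1)\geq2r_j$. The sum $\sum_j(\log Cr_j)/(r_j-1)$ and the product $\prod_jr_j/(r_j-1)$ converge. Hence $\|\theta\|_\infty\leq C$, and by (\ref{a1}) and (\ref{a2}) we have $\|u\|_{C^2}\leq C$.

\emph{6. Higher derivatives.} On bounded sets of matrices, $G$ is smooth, concave and uniformly elliptic. For such equations the Evans-Krylov theorem turns a $C^2$ bound into a $C^{2,\nu}$ bound, for some $\nu>0$ \cite[Theorem 17.14]{GT}. Schauder estimates then bound every derivative of $u$ in terms of the data.

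\subsection*{Existence}

For $0\leq\sigma\leq1$, replace $(B,\varepsilon)$ by $(\sigma B,\,1-\sigma+\sigma\varepsilon)$. At $\sigma=0$ a solution is $u=0$, $c=1/\sqrt6$. At any solution, the linearization in $(c,u)$ is $\theta^{-1}(L\,\delta u+2\theta\,\delta c)$. It is invertible by (\ref{fred}), whose proof used only $S>0$ and applies equally in H\"older spaces. Solutions in $C^{2,\nu}$ are smooth, so the set of $\sigma$ with a smooth solution is open. The estimates above are uniform in $\sigma$, so this set is also closed. It therefore contains $\sigma=1$.

\end{document}
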